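\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[toc,page]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf The smallest possible correction to blackbody radiation from an ultraviolet energy cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a photon gas with an ultraviolet energy cut-off $\kappa$ and a completely arbitrary non-negative phase-space measure. We prove that its energy density is never analytic in the special relativistic limit. We then determine how closely such a gas can imitate ordinary radiation. With $X=\kappa/T_0$, the least possible relative deviation from the Stefan-Boltzmann law, taken uniformly over $T\le T_0$, lies between two constant multiples of
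\[
X^{7/2}\exp\left(-\tfrac{\pi}{2}X-\gamma X^{1/3}\right),
\]
where $\gamma\approx4.627$ is fixed by the first zero of the Airy function. This is exponentially smaller than the deviation $X^3e^{-X}$ produced by the unmodified measure. Matching bounds are obtained for the pressure, entropy, specific heat and number of photons. On a finite range $mT_0\le T\le T_0$ the exponent $\pi/2$ is replaced by the complete elliptic integral $\KK(m)$. These results give the asymptotically best bounds on $\kappa$ which a test of the Stefan-Boltzmann law can provide when the measure is unknown.
\end{abstract}

\section{Introduction}

Many approaches to quantum gravity contain a largest one-particle energy. In the Doubly Special Relativity (DSR) of Magueijo and Smolin \cite{MS} this energy $\kappa$ is the same for all observers, and the dispersion relation reads
\begin{equation}
\varepsilon^2-p^2=m_0^2\left(1-\frac{\varepsilon}{\kappa}\right)^2 .
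\end{equation}
A photon therefore keeps the relation $\varepsilon=p$ of Special Relativity (SR), but its energy cannot exceed $\kappa$. We use units with $\hbar=c=k_B=1$ and write $\beta=1/T$.

Mishra, Chandra and Vaibhav \cite{MCV} worked out the Bose-Einstein thermodynamics of this gas. With the unmodified phase-space measure they recovered Debye's theory of phonons, and found a negative correction to the Stefan-Boltzmann law of relative order $(\kappa/T)^3e^{-\kappa/T}$. They also allowed the measure to be multiplied by a power series, in which case the correction can have either sign. From the explicit expressions they concluded that a non-perturbative SR limit is a general feature of the cut-off.

Other treatments of the photon gas use classical statistics \cite{DR}, a deformed dispersion relation \cite{CM,ZSM}, or modified occupation numbers and many-photon energies \cite{Collier,CGN}. The cut-off gas itself has also been studied in \cite{FR} and, most recently, by Xiong, Yang, Su and Zhang \cite{XYSZ}. The latter authors stress that the DSR kinematics does not fix the measure, and they adopt the flat one as a modelling choice. Each of these works computes the correction for a prescribed model. They leave open how much of the correction is forced by the cut-off, and how much could be cancelled by the unknown measure.

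In this article we answer that question by optimizing over all non-negative measures. We obtain a lower bound on the correction which holds for every measure, and a measure in the class of \cite{MCV} which attains it up to a constant factor. We are not aware of an earlier determination of even the leading exponent.

The underlying mathematical problem is to approximate a power of $\beta$ by a positive combination of exponentials $e^{-\beta\omega}$ with $\omega\le\kappa$. The closest literature \cite{BH,BM,McLean,Gauss} constrains the number of exponentials, whereas we constrain the largest exponent. The stability of extrapolation of such combinations is studied in \cite{BG}. Several of our tools are classical. M\"obius inversion was applied to blackbody and phonon spectra by Chen \cite{Chen}. Test functions of a definite sign go back to Chebyshev, Markov and Stieltjes, and moment bounds of this kind were used for harmonic solids by Wheeler and Gordon \cite{WG}. Our quadrature rule is derived by contour integration, like the rules at zeros of the Bessel functions $J_\nu$ \cite{Ogata}. Harmonic measure is a standard tool in analytic continuation \cite{Tref}.

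The paper is arranged as follows. Section \ref{general} sets up the thermodynamics for an arbitrary measure and proves the nonanalyticity. Section \ref{main} contains the main result, on the range $0<T\le T_0$. Section \ref{window} treats a finite range of temperatures. Section \ref{bounds} gives the resulting bounds on $\kappa$, and a summary follows. Two technical derivations are placed in the appendices.

\section{Blackbody radiation with a cut-off and an arbitrary measure}\label{general}

Let the number of modes per unit volume with energy in $d\omega$ be $\pi^{-2}\omega^2\,d\rho(\omega)$. We call $\rho$ \emph{admissible} if it is a non-negative, temperature independent measure on $(0,\kappa]$ with $\int\omega^2d\rho<\infty$. The last condition says exactly that the energy density is finite.

The unmodified measure is $d\rho=d\omega$ on $(0,\kappa]$. The modified measures of \cite{MCV} become $d\rho=f(\omega)d\omega$ after the integration over space, with $f$ a power series. Any deformed dispersion relation with bounded energies is also covered, since only the density of states enters. SR corresponds to $d\rho=d\omega$ on $(0,\infty)$. As in \cite{MCV,XYSZ}, energies are additive and the chemical potential vanishes.

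\subsection{Thermodynamic quantities}

Per unit volume we have
\begin{equation}
u=\frac1{\pi^2}\int\frac{\omega^3d\rho}{e^{\beta\omega}-1},\qquad
P=-\frac T{\pi^2}\int\omega^2\ln(1-e^{-\beta\omega})\,d\rho,\qquad
\bar N=\frac1{\pi^2}\int\frac{\omega^2d\rho}{e^{\beta\omega}-1},
\end{equation}
together with $C_V=du/dT$ and $S=(u+P)/T=dP/dT$. For each of these five quantities $Q$ we define the deviation
\begin{equation}
\Delta_Q(\rho)=\sup_{0<T\le T_0}\left|\frac{Q(T)}{Q_{\SR}(T)}-1\right| .
\end{equation}
It is convenient to introduce
\begin{equation}
e_k(\beta)=\frac{\beta^k}{\Gamma(k)}\int\omega^{k-1}e^{-\beta\omega}d\rho-1,\qquad
\|e_k\|=\sup_{\beta\ge1/T_0}|e_k(\beta)| .
\end{equation}
Expanding the Bose factor gives
\begin{equation}\label{bose}
\frac{Q}{Q_{\SR}}-1=\frac1{\zeta(r)}\sum_{l\ge1}\frac{e_k(l\beta)}{l^{r}},
\end{equation}
where $(k,r)=(4,4),(3,4),(5,4),(3,3)$ for $Q=u,P,C_V,\bar N$ respectively. It follows that
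\begin{equation}\label{reduce}
\frac{2-\zeta(r)}{\zeta(r)}\,\|e_k\|\le\Delta_Q\le\|e_k\| .
\end{equation}
The right inequality is immediate. For the left one we may assume $\Delta_Q<\infty$. Since $1+e_k\ge0$, (\ref{bose}) shows that $\|e_k\|$ is finite. Isolating the term $l=1$ then gives $\|e_k\|\le\zeta(r)\Delta_Q+(\zeta(r)-1)\|e_k\|$. Note that $\zeta(r)<2$ for $r=3,4$.

For the entropy we use $S=(u+P)/T$ in one direction, and $u=TS-\int_0^TS\,dT'$ in the other. This gives
\begin{equation}\label{entropy}
\tfrac35\Delta_u\le\Delta_S\le\max(\Delta_u,\Delta_P).
\end{equation}

\subsection{Nonanalyticity of the SR limit}

\begin{theorem}\label{T1}
Let $\rho\neq0$ be admissible.
\begin{enumerate}
\item[(a)] On no interval $0<T<T_1$ is $u$ the sum of a convergent power series in $T$.
\item[(b)] For every $\lambda>\kappa$, the quantity $e^{\lambda/T}|u-u_{\SR}|$ is unbounded as $T\to0$.
\end{enumerate}
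\end{theorem}

For $d\rho=F(\omega/\kappa)d\omega$ the ratio $u/T^4$ depends only on $T/\kappa$. Part (a) therefore excludes a convergent expansion in $1/\kappa$, and establishes the observation of \cite{MCV} for every measure.

\begin{proof}
Put $U(\beta)=\pi^2u$, $U_0(\beta)=\pi^4/(15\beta^4)$ and $L(\beta)=\int\omega^3e^{-\beta\omega}d\rho$. The function $L$ is entire, and $U(\beta)=\sum_lL(l\beta)$. Whenever $U=O(\beta^{-2})$ at infinity, M\"obius inversion gives $L(\beta)=\sum_l\mu(l)U(l\beta)$, with all sums absolutely convergent.

(a) Dominated convergence shows that $\beta U\to0$ as $\beta\to\infty$. A convergent series would thus have the form $U=\sum_{j\ge2}b_j\beta^{-j}$. Then $L=\sum_{j\ge2}b_j\beta^{-j}/\zeta(j)$ for large real $\beta$, and hence for all large complex $\beta$. So $L$ is entire and vanishes at infinity. By Liouville's theorem $L=0$, which forces $\rho=0$.

(b) Suppose $U-U_0=O(e^{-\lambda\beta})$. By inversion, $G(\beta)=e^{\lambda\beta}(L(\beta)-6\beta^{-4})$ is bounded on $[1,\infty)$. It is also bounded on the line $\re\beta=1$, and is of exponential type to the right of that line. The Phragm\'en-Lindel\"of theorem, applied in two quadrants, shows that $G$ is bounded for $\re\beta\ge1$. Now $L-6\beta^{-4}$ is the Laplace transform of $\omega^3(d\rho-d\omega)$. By the Paley-Wiener theorem this signed measure vanishes on $(0,\lambda)$. But on $(\kappa,\lambda)$ it equals $-\omega^3d\omega$, a contradiction.
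\end{proof}

\section{The smallest correction to the Stefan-Boltzmann law}\label{main}

Theorem \ref{T1} concerns one fixed measure as $T\to0$. An observation instead fixes the highest temperature $T_0$, and must allow for every measure. Let $X=\kappa/T_0$. The unmodified measure gives
\begin{equation}\label{flat}
\Delta_u=\frac{15}{\pi^4}\int_X^\infty\frac{x^3dx}{e^x-1}\sim\frac{15}{\pi^4}X^3e^{-X}.
\end{equation}
The optimum is much smaller. Let $-\alpha=-2.3381\ldots$ be the first zero of the Airy function, and put
\begin{equation}
\gamma=4^{-1/3}\pi\alpha=4.627\ldots,\qquad
\mathcal E(X)=\exp\left(-\tfrac\pi2X-\gamma X^{1/3}\right).
\end{equation}

\begin{theorem}\label{T2}
Let $\nu_P=\nu_{\bar N}=5/2$, $\nu_u=\nu_S=7/2$ and $\nu_{C_V}=9/2$. There are absolute constants $c,C,X_0>0$ such that the following holds for $X\ge X_0$.
\begin{enumerate}
\item[(a)] Every admissible $\rho$ satisfies $\Delta_Q(\rho)\ge c\,X^{\nu_Q}\mathcal E(X)$ for each of the five quantities.
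\item[(b)] There is a polynomial $f$, positive on $[0,\kappa]$ and with $f(0)=1$, such that $d\rho=f\,d\omega$ on $(0,\kappa]$ satisfies $\Delta_Q(\rho)\le C\,X^{\nu_Q}\mathcal E(X)$ for all five quantities at once.
\end{enumerate}
\end{theorem}

By (\ref{reduce}) and (\ref{entropy}) it suffices to prove these bounds for $\|e_k\|$, with $k=3,4,5$ and exponent $k-\frac12$. In the rest of this section the unit of energy is chosen so that $T_0=1/2$. Thus $\beta\ge2$ and $\kappa=X/2$. The letters $c,C$ denote positive constants independent of $X$, $\beta$ and $\rho$.

\subsection{A positive quadrature rule}

Both bounds come from one identity. We collect the facts needed here and derive them in Appendix \ref{appA}.

For each large $a$ there is a $\tau>a$ such that $a$ is the largest positive zero of the Macdonald function $\varphi(z)=K_{i\tau}(z)$, and
\begin{equation}\label{airy}
\tau=a+\alpha(a/2)^{1/3}+O(a^{-1/3}).
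\end{equation}
In particular, if $a=X/2+O(1)$, then $e^{-\pi\tau}$ lies between two constant multiples of $\mathcal E(X)$.

The zeros of $\varphi$ in $\re z\ge0$ are real and simple. We write them as $a=x_1>x_2>\cdots$, and define the positive weights
\begin{equation}
w_j=\frac{\pi^2}{\cosh(\pi\tau)\,x_j\,\varphi'(x_j)^2}.
\end{equation}
As $j\to\infty$, $x_{j+1}/x_j\to e^{-\pi/\tau}$ and $w_j/x_j$ has a finite limit.

On the imaginary axis we have, uniformly in $y>0$,
\begin{equation}\label{wkb}
\varphi(iy)=\sqrt{\frac\pi2}\,\frac{e^{-i\theta(y)}}{(y^2+\tau^2)^{1/4}}\left(1+O(\tau^{-1})\right),\qquad
\theta'(y)=\sqrt{1+\tau^2/y^2},
\end{equation}
with $\theta$ real. The ratio $R(y)=\varphi(-iy)/\varphi(iy)$ thus has modulus one and equals $e^{2i\theta(y)}+O(\tau^{-1})$.

Finally, let $F$ be analytic on $\{\re z\ge0,\ z\ne0\}$ and real on the positive axis. Suppose that, in this half-plane, $F$ is bounded near $0$ and is $O(|z|^{-2}e^{-2\re z})$ at infinity. Then
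\begin{equation}\label{quad}
\boxed{\ \sum_jw_jF(x_j)-\int_0^\infty F(x)\,dx=\frac1{\cosh\pi\tau}\,\im\int_0^\infty F(iy)R(y)\,dy\ }
\end{equation}

\subsection{The lower bound for every measure}

Take $a=\kappa+D$, where the constant $D>0$ will be fixed shortly, and consider
\begin{equation}
p(z)=\frac{\varphi(z)^2\,(z-\kappa)}{(z-a)^2(z+a)^{k-1}} .
\end{equation}
This function is regular at $z=a$, and $p\le0$ on $(0,\kappa]$. Since $\kappa<a<\tau$, (\ref{wkb}) gives
\begin{equation}\label{pbound}
|p(iy)|\le C(y^2+a^2)^{-(k+1)/2},
\end{equation}
with $C$ independent of $D$.

We apply (\ref{quad}) to $F=z^{k-1}p$. Only the node $x_1=a$ contributes to the sum, and $F(a)=2^{1-k}D\varphi'(a)^2$. By (\ref{pbound}) the integral on the right of (\ref{quad}) is at most $C_1/a$ in modulus, with $C_1$ independent of $D$. Choosing $D=2^{k-1}(C_1+1)/\pi^2$, we get
\begin{equation}\label{positive}
\int_0^\infty\omega^{k-1}p(\omega)\,d\omega\ge\frac{2^{1-k}\pi^2D-C_1}{a\cosh\pi\tau}=\frac1{a\cosh\pi\tau}.
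\end{equation}
Thus $\omega^{k-1}p$ has a positive integral in SR, while its integral against any admissible measure is non-positive.

It remains to express $p$ through the allowed temperatures. The function $e^{2z}p(z)$ is analytic and $O((1+|z|)^{-k-1})$ in the right half-plane, so it belongs to the Hardy space $H^2$. The Paley-Wiener and Plancherel theorems, with (\ref{pbound}), give
\begin{equation}
p(\omega)=\int_2^\infty\sigma(\beta)e^{-\beta\omega}d\beta,\qquad
\|\sigma\|_{2}^2=\frac1{2\pi}\int_{-\infty}^\infty|p(iy)|^2dy\le Ca^{-2k-1}.
\end{equation}
We may assume $\|e_k\|<\infty$, which justifies exchanging the integrals below. By (\ref{positive}) and the Cauchy-Schwarz inequality,
\begin{equation}
\frac1{a\cosh\pi\tau}\le\int\omega^{k-1}p\,(d\omega-d\rho)
=-\Gamma(k)\int_2^\infty\sigma(\beta)\frac{e_k(\beta)}{\beta^k}\,d\beta
\le Ca^{-k-1/2}\|e_k\| .
\end{equation}
Hence $\|e_k\|\ge c\,a^{k-1/2}e^{-\pi\tau}$. Together with (\ref{airy}), this proves part (a).

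\subsection{A measure which attains the bound}

Now take $a=\kappa-1$. We spread each node of the quadrature rule over a relative width $1/\tau$. Fix a smooth $\chi\ge0$, compactly supported in $(0,1)$ and with integral one, and define
\begin{equation}\label{optimal}
f_0(\omega)=\tau\sum_j\frac{w_j\,\omega}{x_j^2}\,\chi\!\left(\tau\Big(\frac\omega{x_j}-1\Big)\right).
\end{equation}
This function is non-negative and smooth for $\omega>0$. It vanishes for $\omega\ge\kappa$, because $a(1+1/\tau)<a+1$. It is bounded, because the nodes are asymptotically geometric and $w_j/x_j$ is bounded.

For $d\rho=f_0\,d\omega$, a change of variable in each term gives $\int\omega^{k-1}e^{-\beta\omega}d\rho=\sum_jw_jF(x_j)$, where
\begin{equation}
F(z)=z^{k-1}e^{-\beta z}\psi(\beta z/\tau),\qquad
\psi(z)=\int_0^1\chi(t)(1+t/\tau)^ke^{-tz}dt .
\end{equation}
Integrating first over $x$ shows that $\int_0^\infty F\,dx=\Gamma(k)\beta^{-k}$.

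Repeated integration by parts shows that $\psi$ and $\psi'$ decay faster than any power of $|z|$ in $\re z\ge0$, uniformly in $\tau\ge1$. So (\ref{quad}) applies for all $\beta\ge2$. We substitute $y=\tau\eta/\beta$ and use $R=e^{2i\theta}+O(\tau^{-1})$ to obtain
\begin{equation}\label{osc}
|e_k(\beta)|\le\frac{\tau^k}{\Gamma(k)\cosh\pi\tau}
\left(\left|\int_0^\infty\eta^{k-1}\psi(i\eta)e^{i\Phi(\eta)}d\eta\right|+\frac C\tau\right),
\end{equation}
where $\Phi(\eta)=2\theta(\tau\eta/\beta)-\tau\eta$. From (\ref{wkb}),
\begin{equation}
|\Phi''(\eta)|=\frac{2\tau}{\eta^2\sqrt{1+\eta^2/\beta^2}}\ge\frac{2\tau}{(1+\eta)^3}.
\end{equation}
Van der Corput's second derivative test \cite{Stein} therefore gives
\[
\left|\int_0^He^{i\Phi}d\eta\right|\le C\tau^{-1/2}(1+H)^{3/2}\qquad(H>0).
\]
After one integration by parts, the integral in (\ref{osc}) is bounded by
\[
C\tau^{-1/2}\int_0^\infty(1+\eta)^{3/2}\left|\frac d{d\eta}\big(\eta^{k-1}\psi(i\eta)\big)\right|d\eta\le C\tau^{-1/2}.
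\]
Hence $\|e_k\|\le C\tau^{k-1/2}e^{-\pi\tau}$. The same $f_0$ serves for $k=3,4,5$.

\subsection{Reduction to a polynomial measure}

On $(0,\kappa]$ put $f_1=(1-e^{-\Lambda\omega})f_0+e^{-\Lambda\omega}$, with $\Lambda>0$. This function extends to a strictly positive continuous function on $[0,\kappa]$ with $f_1(0)=1$. In terms of the error $e_k$ of $f_0$, the error of $f_1$ is
\begin{equation}
e_k(\beta)-\Big(\frac\beta{\beta+\Lambda}\Big)^ke_k(\beta+\Lambda)-\frac{\beta^k}{\Gamma(k)}\int_\kappa^\infty\omega^{k-1}e^{-(\beta+\Lambda)\omega}d\omega .
\end{equation}
Its modulus is at most $2\|e_k\|+e^{-\Lambda\kappa}$.

By the Weierstrass theorem, for any $\delta>0$ there is a positive polynomial $f$ with $f(0)=1$ and $|f-f_1|\le\delta$ on $[0,\kappa]$. This changes each error by at most $\delta$. Taking $\Lambda$ large and then $\delta$ small proves part (b), and completes the proof of Theorem \ref{T2}. \qed

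\medskip
The polynomial depends on $X$, as Theorem \ref{T1}(b) requires.

\section{Radiation in a finite range of temperatures}\label{window}

A measurement also has a lowest temperature. For $0<m<1$ we therefore define
\begin{equation}
\Delta^{(m)}(\rho)=\max_{mT_0\le T\le T_0}\left|\frac u{u_{\SR}}-1\right|,\qquad
\KK(m)=\int_0^1\frac{dt}{\sqrt{(1-t^2)(1-m^2t^2)}} .
\end{equation}

\begin{theorem}\label{T3}
For fixed $m$, with the infimum taken over all admissible measures,
\begin{equation}
\lim_{X\to\infty}\frac1X\ln\inf_\rho\Delta^{(m)}(\rho)=-\KK(m).
\end{equation}
Moreover, for each $0<\delta<1$ there are $c,C>0$ with the following property. For all large $X$, some density $f$ with $|f-1|\le e^{-cX}$ on $(0,\kappa]$ achieves
\[
\Delta^{(m)}\le CX^4e^{-(1-\delta)\KK(m)X}.
\]
\end{theorem}

As $m\to0$ we have $\KK(m)\to\pi/2$, in agreement with Theorem \ref{T2}. In this section we set $T_0=1$, so that $\kappa=X$ and $\beta$ ranges over $I=[1,1/m]$. We keep $U$ and $U_0$ from the proof of Theorem \ref{T1} and write $E=U-U_0$. This function is analytic for $\re\beta>0$, and $|U(\beta)|\le U(\re\beta)$ there.

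\subsection{The lower bound for every measure}

Suppose that, for some $\lambda>1$ and a sequence $X\to\infty$, there are admissible measures with $\Delta^{(m)}\le e^{-\lambda\KK(m)X}$. We shall contradict Theorem \ref{T1}(b).

The elliptic integral $\int_0^z[(1-t^2)(1-m^2t^2)]^{-1/2}dt$ maps the first quadrant onto a rectangle. Its real part, divided by $\KK(m)$, is therefore the harmonic measure of $I$ in the right half-plane slit along $I$. At a real point $z\le1$ this harmonic measure is at least $z/\KK(m)$.

Now let $0<b'<b\le1$, and use the half-plane $\re\beta>b'$ instead. Translating and rescaling replaces $m$ by $(1-b')/(1/m-b')\le m$. The harmonic measure of $I$ at $b$ is thus at least $(b-b')/\KK(m)$. On this half-plane $|E|\le M:=U(b')+U_0(b')$, and on $I$ we have $|E|\le M\Delta^{(m)}$. The two-constants theorem gives
\begin{equation}\label{two}
|E(b)|\le\big(U(b')+U_0(b')\big)\,e^{-\lambda X(b-b')}.
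\end{equation}

We first take $b'=b/2$. Because of the cut-off, $(e^{b\omega}-1)/(e^{b\omega/2}-1)\le2e^{bX/2}$, and so $U(b/2)\le2e^{bX/2}U(b)$. Hence
\begin{equation}
|E(b)|\le2e^{-(\lambda-1)bX/2}\,U(b)+16e^{-\lambda bX/2}\,U_0(b).
\end{equation}
There is a constant $A=A(\lambda)$ such that both coefficients are at most $1/2$ for $bX\ge A$. It follows that $U(b)\le3U_0(b)$ for $A/X\le b\le1$.

Next we take $b'=A/X$ and $b=y/X$ in (\ref{two}). With $U_X(y)=X^{-4}U(y/X)$ we find
\begin{equation}\label{scaled}
|U_X(y)-U_0(y)|\le4U_0(A)\,e^{-\lambda(y-A)}\qquad(A<y\le X).
\end{equation}
Here
\[
U_X(y)=\int\frac{\omega}{e^{y\omega}-1}\,d\nu_X(\omega),
\]
where $\nu_X$ is the image of $X^{-3}\omega^2d\rho$ under $\omega\mapsto\omega/X$. These measures are supported in $[0,1]$. Their masses are bounded, since $U_X(A)\le3U_0(A)$. A subsequence therefore converges weakly.

The kernel is continuous on $[0,1]$, so the limit satisfies (\ref{scaled}) for all $y>A$. It is non-zero, and it has no atom at $0$, since an atom would contribute a multiple of $1/y$. The limit thus defines an admissible measure with cut-off $1$ whose correction is $O(e^{-\lambda y})$, with $\lambda>1$. This is the desired contradiction.

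\subsection{A small change of the measure which attains the bound}

We shall make the Stefan-Boltzmann law exact at $n$ suitably chosen temperatures. Let $m'=\sqrt{1-m^2}$, $\KK=\KK(m)$ and $\KK'=\KK(m')$, and put
\begin{equation}
\beta_j=\frac1m\operatorname{dn}\!\Big(\frac{2j-1}{2n}\KK',m'\Big),\qquad
B(z)=\prod_{j=1}^n\frac{z-\beta_j}{z+\beta_j},
\end{equation}
where the second argument of $\operatorname{dn}$ is the modulus. The $\beta_j$ are distinct points of $I$, and $B$ is Zolotarev's extremal function \cite{Akh}. It satisfies \cite[Section 3]{BT}
\begin{equation}\label{zol}
\max_I|B|\le2e^{-\pi n\KK/\KK'}.
\end{equation}
We choose $n=\lfloor(1-\delta)X\KK'/\pi\rfloor$. Since $\int_0^{\KK'}dv/\operatorname{dn}(v,m')=\pi/(2m)$, a Riemann sum gives
\begin{equation}\label{sumT}
2\sum_j\frac1{\beta_j}=(1-\delta+o(1))X .
\end{equation}

Let $p(\omega)=\sum_jc_je^{-\beta_j\omega}$ with arbitrary real $c_j$. In Appendix \ref{appB} we deduce from (\ref{sumT}) that, for large $X$,
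\begin{equation}\label{conc}
\int_X^\infty\omega^3|p|\,d\omega\le e^{-c_1X}\int_0^\infty\omega^3|p|\,d\omega,
\end{equation}
where $c_1>0$ depends only on $m$ and $\delta$.

The corresponding combination of Bose factors is
\[
p^\sharp(\omega)=\sum_{l\ge1}p(l\omega)=\sum_j\frac{c_j}{e^{\beta_j\omega}-1}.
\]
By the triangle inequality,
\[
\int_X^\infty\omega^3|p^\sharp|\le\zeta(4)\int_X^\infty\omega^3|p|,\qquad
\int_0^\infty\omega^3|p^\sharp|\ge(2-\zeta(4))\int_0^\infty\omega^3|p| .
\]
With (\ref{conc}), these give
\[
\left|\int_X^\infty\omega^3p^\sharp\right|\le e^{-cX}\int_0^X\omega^3|p^\sharp|
\]
for some $c>0$ and all large $X$. The Hahn-Banach theorem in $L^1((0,X),\omega^3d\omega)$ now provides a real function $h$ with $|h|\le e^{-cX}$ such that
\begin{equation}
\int_0^X\frac{\omega^3h(\omega)\,d\omega}{e^{\beta_j\omega}-1}=\int_X^\infty\frac{\omega^3d\omega}{e^{\beta_j\omega}-1}\qquad(j=1,\dots,n).
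\end{equation}

The density $f=1+h$ on $(0,X]$ is positive and gives $E(\beta_j)=0$ for every $j$. Extended by zero, it obeys $|f-1|\le1$ on $(0,\infty)$, so that $|E(\beta)|\le U_0(\re\beta)$. We divide $E$ by the Blaschke product with zeros $\beta_j$ for the half-plane $\re\beta>1/n$, and apply the maximum principle. For $\beta\in I$ and $n\ge2$ this gives
\begin{equation}
|E(\beta)|\le U_0(1/n)\prod_j\frac{|\beta-\beta_j|}{\beta+\beta_j-2/n}
\le\frac{U_0(1/n)}{(1-1/n)^{n}}\,|B(\beta)|\le4n^4U_0(1)\,|B(\beta)| .
\end{equation}
By (\ref{zol}), $\Delta^{(m)}\le CX^4e^{-(1-\delta)\KK X}$. Since $\delta$ is arbitrary, Theorem \ref{T3} follows. \qed

\section{Bounds on the cut-off from blackbody measurements}\label{bounds}

Suppose that the Stefan-Boltzmann law is known to hold with relative accuracy $\epsilon$, and let $\ell=\ln(1/\epsilon)$ be large. If the measure is assumed to be unmodified, (\ref{flat}) leads to
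\begin{equation}\label{naive}
\kappa/T_0\ge\ell+3\ln\ell+O(1).
\end{equation}
The same conclusion holds for every density $f\le1$, because such a density can only lower $u$ further.

If nothing is assumed about the measure, let $\kappa_{\min}$ be the infimum of the cut-offs compatible with the data. For data covering all $T\le T_0$, inverting Theorem \ref{T2} gives
\begin{equation}\label{kmin}
\frac{\kappa_{\min}}{T_0}=\frac2\pi\,\ell-2\alpha\Big(\frac\ell{2\pi}\Big)^{1/3}+\frac7\pi\ln\ell+O(1).
\end{equation}
For data covering only $mT_0\le T\le T_0$, Theorem \ref{T3} gives
\begin{equation}
\frac{\kappa_{\min}}{T_0}=(1+o(1))\,\frac{\ell}{\KK(m)} .
\end{equation}
Thus (\ref{naive}) overstates what the data imply by an asymptotic factor of at least $\pi/2$. On a finite range it fails even for densities which differ from unity below the cut-off by an exponentially small amount.

The lower bounds also carry over to phonons, through the correspondence noted in \cite{MCV}. Multiplying $\rho$ by a constant, we see that no harmonic solid with highest frequency $\kappa$ can follow a $T^3$ law for its specific heat, on the whole range $T\le T_0$, with relative error below $c\,X^{9/2}\mathcal E(X)$.

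\section{Summary and future works}

We have treated the photon gas with an ultraviolet cut-off without choosing a phase-space measure. The SR limit is nonanalytic for every measure. The correction to the Stefan-Boltzmann law can be reduced from order $X^3e^{-X}$ to order $X^{7/2}\mathcal E(X)$, and no further. One polynomial measure attains the optimal order for the energy density, pressure, entropy, specific heat and number of photons simultaneously. On a finite range of temperatures the optimal exponent is $\KK(m)$.

These results are asymptotic in $\kappa/T_0$. We have not evaluated the constants in Theorem \ref{T2}, so (\ref{kmin}) is not a numerical bound at modest accuracy. The optimal measures mark the limit of what data can exclude, and we do not claim that they arise from a particular quantum gravity model. It would be interesting to find the leading constant in Theorem \ref{T2} and the subleading terms in Theorem \ref{T3}. Non-additive laws for the composition of energies lie outside our setting and need a separate analysis.

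\begin{appendices}

\section{Derivation of the quadrature rule}\label{appA}

We use the following standard properties of $\varphi=K_{i\tau}$ \cite[Chapter 10]{DLMF}. The function $v(t)=\varphi(ze^t)$ solves $v''=(z^2e^{2t}-\tau^2)v$. Uniformly in $|\arg z|\le\pi$,
\begin{align}
\varphi(z)&\sim\sqrt{\pi/2z}\,e^{-z}&&(z\to\infty),\label{large}\\
\varphi(z)&=A_0\sin(\tau\ln z+\theta_0)+O(|z|^2)&&(z\to0),\label{small}
\end{align}
with real $A_0\neq0$ and real $\theta_0$. The expansion (\ref{small}) may be differentiated. Finally,
\begin{equation}\label{conn}
\varphi(e^{\mp i\pi}z)=e^{\mp\pi\tau}\varphi(z)\pm\pi iI_{i\tau}(z),\qquad
\varphi I_{i\tau}'-\varphi'I_{i\tau}=1/z .
\end{equation}
Asymptotics like (\ref{airy}) and (\ref{wkb}) are classical, see \cite{Dunster}. We include short derivations.

\emph{The largest zero.} Let $\tau^2$ be the lowest eigenvalue of $-d^2/dt^2+a^2e^{2t}$ on $t>0$, with a Dirichlet condition at $0$. Its eigenfunction is $\varphi(ae^t)$, and has no zero for $t>0$. So $a$ is the largest positive zero of $\varphi$.

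The inequality $e^{2t}\ge1+2t$ gives $\tau^2\ge a^2+\alpha(2a^2)^{2/3}$. The trial function $\operatorname{Ai}((2a^2)^{1/3}t-\alpha)$ gives the reverse inequality up to the expectation of $a^2(e^{2t}-1-2t)$, which is $O(a^{2/3})$. Taking the square root yields (\ref{airy}).

\emph{The imaginary axis.} The function $v(t)=\varphi(ie^t)$ solves $v''+q^2v=0$, with $q=\sqrt{e^{2t}+\tau^2}$. The Liouville-Green theorem \cite[Chapter 6, Theorem 2.2]{Olver} gives solutions $q^{-1/2}e^{\pm i\int q\,dt}(1+\epsilon_\pm)$. Here $\epsilon_\pm\to0$ as $t\to+\infty$, and
\[
|\epsilon_\pm|\le e^{\mathcal V}-1,\qquad
\mathcal V=\int_{-\infty}^\infty\big|q^{-1/2}(q^{-1/2})''\big|\,dt .
\]
Shifting $t$ by $\ln\tau$ shows that $\mathcal V$ is a finite constant divided by $\tau$. Matching with (\ref{large}) gives (\ref{wkb}). In particular, $\varphi$ has no zeros on the imaginary axis when $\tau$ is large.

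\emph{The other zeros.} Suppose $\varphi(z)=0$ with $\re z>0$. Multiplying the equation for $v$ by $\bar v$ and integrating over $t>0$ gives
\[
z^2\int e^{2t}|v|^2=\tau^2\int|v|^2-\int|v'|^2 .
\]
So $z^2$ is real, and $z>0$. The zeros are simple by the Wronskian in (\ref{conn}). The stated limits of $x_{j+1}/x_j$ and $w_j/x_j$ follow from (\ref{small}).

\emph{The identity.} Define $R_\pm(z)=\varphi(e^{\mp i\pi}z)/\varphi(z)$, with the upper sign in the first quadrant and the lower sign in the fourth. By (\ref{conn}), on the positive axis,
\begin{equation}
R_++R_-=2\cosh\pi\tau,\qquad
\operatorname*{Res}_{z=x_j}R_\pm=\mp\frac{\pi i}{x_j\varphi'(x_j)^2}.
\end{equation}
We integrate $FR_\pm$ around the respective quadrants, passing above the poles for $R_+$ and below them for $R_-$.

The large arcs do not contribute, since (\ref{large}) gives $FR_\pm=O(|z|^{-2})$. For the small arcs we choose radii $r\to0$ with $|\sin(\tau\ln r+\theta_0)|=1$. On such an arc the sine in (\ref{small}) has modulus at least one. Hence $R_\pm$ is bounded there, and the contribution is $O(r)$. We obtain
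\begin{equation}
\mathrm{P.V.}\!\int_0^\infty FR_\pm\,dx-\pi^2\sum_j\frac{F(x_j)}{x_j\varphi'(x_j)^2}=\int_0^{\pm i\infty}FR_\pm\,dz ,
\end{equation}
where the limit at $0$ is taken along the chosen radii. The two right sides are complex conjugates, and their sum is $-2\im\int_0^\infty F(iy)R(y)\,dy$. Adding the two equations and dividing by $-2\cosh\pi\tau$ gives (\ref{quad}).

\section{Concentration of exponential sums below the cut-off}\label{appB}

Here we prove (\ref{conc}). Inequalities of this type are familiar for M\"untz polynomials \cite{BE,Erd}. All norms are taken on $(0,\infty)$.

The Laplace transform of $p$ is $\hat p(z)=\sum_jc_j/(z+\beta_j)$. The quotient $\hat p/B$ has its poles only at the points $\beta_j$, so it belongs to $H^2$ of the left half-plane. Also $|B|=1$ on the imaginary axis. For $0<\eta<1$, Plancherel's theorem on the line $\re z=-\eta$ therefore gives
\begin{equation}
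\frac{\|e^{\eta\omega}p\|_2}{\|p\|_2}\le\max_y|B(-\eta+iy)|=\prod_j\frac{\beta_j+\eta}{\beta_j-\eta}
\le\exp\Big(\frac{2\eta}{1-\eta^2}\sum_j\frac1{\beta_j}\Big).
\end{equation}
Fix $\eta$ so that $(1-\delta)/(1-\eta^2)<1-\delta/2$. By (\ref{sumT}) and the Cauchy-Schwarz inequality, for large $X$,
\begin{equation}\label{tail}
\int_X^\infty\omega^3|p|\,d\omega\le CX^3e^{-\eta\delta X/2}\,\|p\|_2 .
\end{equation}

It remains to bound $\|p\|_2$. The functions with Laplace transforms
\[
\frac{\sqrt{2\beta_j}}{z+\beta_j}\prod_{i<j}\frac{z-\beta_i}{z+\beta_i}\qquad(j=1,\dots,n)
\]
form an orthonormal basis of the space of sums $p$. Their values at $\omega=0$ are $\sqrt{2\beta_j}$. Hence $|p(0)|^2\le N\|p\|_2^2$, with $N=2n/m$. The space is invariant under translation, so $\|p\|_\infty^2\le N\|p\|_2^2$.

At most half of $\|p\|_2^2$ therefore comes from $\omega<1/(2N)$, and
\begin{equation}
\tfrac12\|p\|_2^2\le\int_{1/(2N)}^\infty p^2d\omega\le N^{1/2}\|p\|_2\,(2N)^3\int_0^\infty\omega^3|p|\,d\omega .
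\end{equation}
Thus $\|p\|_2\le16N^{7/2}\int_0^\infty\omega^3|p|\,d\omega$. Since $N=O(X)$, inserting this in (\ref{tail}) proves (\ref{conc}) for any $c_1<\eta\delta/2$.

\end{appendices}

\end{document}
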